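\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\enm}{End}
\DeclareMathOperator{\pd}{pd}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mx}{\mathfrak{n}}

\begin{document}

\title[Connections over hypersurface singularities]{Connections on maximal
Cohen-Macaulay modules over hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the complete local ring of a simple singularity of dimension
$d \ge 3$ in characteristic $0$. Eriksen and Gustavsen proved that the only
maximal Cohen-Macaulay $A$-modules with a connection are the free ones. Their
proof goes through the classification of these modules, and part of it is done
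by computer.

We give a short proof with no case distinctions. It consists in dividing the
connection by $\dd f$, where $f$ is the equation of the singularity, and then
differentiating a relation of lowest order. The same proof applies to every
isolated hypersurface singularity of dimension $d \ge 3$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$. A
\emph{connection} on a module $M$ over a commutative $k$-algebra $A$ assigns
to each $D \in \der_k(A)$ an operator $\nabla_D \in \enm_k(M)$, which depends
$A$-linearly on $D$ and obeys the Leibniz rule
\[ \nabla_D(am) = a \nabla_D(m) + D(a)\, m \qquad (a \in A,\ m \in M). \]
Integrability is not required. Free modules have connections, and one would
like to know which other maximal Cohen-Macaulay (MCM) modules do.

Over a simple singularity of dimension at most two, all of them do, see
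Eriksen, Gustavsen \cite{er-gu08}, section 5. The main result of that paper
settles the remaining dimensions:

\begin{ithm}[Eriksen, Gustavsen] \label{t:simple}
Over the complete local ring of a simple singularity of dimension $d \ge 3$,
the MCM modules that carry a connection are exactly the free ones.
\end{ithm}

The threefolds of type $A_n$, $D_n$ and $E_n$ with $n \le 50$ were first
treated by computer in Eriksen, Gustavsen \cite{er-gu07}. The general proof in
\cite{er-gu08}, which is the only one known to us, reduces the problem to graded
connections on indecomposable graded modules in dimension three, and then uses
the lists of these modules. The types $A_n$ and $D_n$ are handled by matrix
calculations for each family of modules, while $E_6$, $E_7$ and $E_8$ rest on
the computer calculations.

Our proof needs two textbook results, the depth sensitivity of the Koszul
complex and the Auslander-Buchsbaum formula. It makes no use of a grading or of
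the shape of the equation, and therefore gives more:

\begin{ithm} \label{t:hyp}
Over the complete local ring of any isolated hypersurface singularity of
dimension $d \ge 3$, the MCM modules that carry a connection are exactly the
free ones.
\end{ithm}

The idea is as follows. Let $f$ be the equation of the singularity. The trivial
derivations are the coefficients of the operator $a \mapsto \dd f \wedge \dd a$,
and the Koszul complex allows us to cancel $\dd f$ when $M$ has depth at least
three. We can then differentiate the relations of $M$ almost as on a smooth
space, with an error that is a multiple of $\dd f$. It follows that no relation
has lower order than $f$, and this forces $M$ to be free.

The ingredients have the following sources. The choice of the trivial
derivations and their three-term relations is taken from \cite{er-gu08}, where
instances of these relations produce the contradiction for each module.
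Division by $\dd f$ goes back to de Rham \cite{rh54} and Saito \cite{sa76}. It
is closely related to the reflexivity of the module of differentials of a
complete intersection that is regular in codimension two, see Lipman
\cite{li65}, and Graf \cite{gr15} for a treatment of hypersurfaces by the Koszul
complex. Lowering the order of a relation is the classical way to show that a
coherent module with a connection on a smooth variety is locally free, see
Borel et al.\ \cite{bo87}, chapter VI, proposition 1.7. Finally, lemma
\ref{l:mcm} (2) is the starting point of the theory of matrix factorizations
in Eisenbud \cite{ei80}.

\section{Basic definitions} \label{s:def}

Let $S = k[[z_0, \dots, z_d]]$, with maximal ideal $\mx$, and let $A = S/(f)$
for a non-zero $f \in \mx^2$. The \emph{order} of a non-zero $a \in S$ is the
largest $e$ such that $a \in \mx^e$. We put $\partial_i = \partial/\partial z_i$
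and $f_i = \partial_i f$. The derivations
\[ D_{ij} = f_i \partial_j - f_j \partial_i \]
annihilate $f$, so they induce derivations of $A$, called the \emph{trivial
derivations}. Expanding the left-hand side shows that
\begin{equation} \label{e:rel}
f_i D_{jl} - f_j D_{il} + f_l D_{ij} = 0.
\end{equation}

We call $A$ an \emph{isolated hypersurface singularity} if the radical of
$(f_0, \dots, f_d)A$ is the maximal ideal of $A$. The \emph{simple
singularities} of dimension $d \ge 1$ are given by
$f = g + z_2^2 + \dots + z_d^2$, where $g$ is one of
\[ z_0^2 + z_1^{n+1} \ (n \ge 1), \quad z_0^2 z_1 + z_1^{n-1} \ (n \ge 4),
\quad z_0^3 + z_1^4, \quad z_0^3 + z_0 z_1^3, \quad z_0^3 + z_1^5. \]
They are isolated, since a prime ideal containing all the $f_i$ contains all
the $z_i$. Hence theorem \ref{t:simple} is a special case of theorem
\ref{t:hyp}.

Let $\Omega^p$ be the $p$-th exterior power of the free $S$-module on
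$\dd z_0, \dots, \dd z_d$, and write $\dd a = \sum_i \partial_i(a) \, \dd z_i$
for $a \in S$. We regard any $A$-module $M$ as an $S$-module, and put
$K^p = \Omega^p \otimes_S M$. The \emph{Koszul complex} of $f_0, \dots, f_d$
on $M$ is
\begin{equation} \label{e:kos}
0 \to K^0 \xrightarrow{\dd f \wedge} K^1 \xrightarrow{\dd f \wedge} K^2
\xrightarrow{\dd f \wedge} K^3 \to \cdots
\end{equation}

\section{Maximal Cohen-Macaulay modules}

Let $A = S/(f)$ be as in section \ref{s:def}. A non-zero $A$-module is MCM when
it is finitely generated and of depth $d$. We use the following facts about a
non-zero finitely generated module $M$ over a Noetherian local ring $R$.
\begin{enumerate}
\item[(a)] \emph{Depth sensitivity.} If the radical of $(x_0, \dots, x_d)$ is
the maximal ideal of $R$, then the Koszul cohomology $H^p(x_0, \dots, x_d; M)$
vanishes for $p < \depth M$. See Eisenbud \cite{ei95}, theorem 17.4, and Bruns,
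Herzog \cite{br-he93}, proposition 1.2.10 for the passage to the radical.
\item[(b)] \emph{The Auslander-Buchsbaum formula.} If $R$ is regular, then
$\pd_R M = \dim R - \depth M$. See \cite{br-he93}, theorems 1.3.3 and 2.2.7.
\end{enumerate}

\begin{lem} \label{l:mcm}
Let $A = S/(f)$ be an isolated hypersurface singularity of dimension $d \ge 3$,
and let $M$ be a non-zero MCM $A$-module. Then:
\begin{enumerate}
\item The complex \eqref{e:kos} is exact at $K^1$ and at $K^2$.
\item The kernel of any $S$-linear surjection $S^r \to M$ can be generated by
$r$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
The first part is (a) for $R = A$. The depth of $M$ over $S$ is also $d$, so
$\pd_S M = 1$ by (b). The kernel is therefore a free submodule of $S^r$, and
its rank is at most $r$.
\end{proof}

\section{Connections on MCM modules}

We keep the notation of section \ref{s:def}. Letting derivations act on each
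coordinate gives a connection on $A^r$, so theorems \ref{t:simple} and
\ref{t:hyp} both come down to the following statement:

\begin{thm} \label{t:main}
Let $A = S/(f)$ be an isolated hypersurface singularity of dimension $d \ge 3$.
Any non-zero MCM $A$-module $M$ with a connection $\nabla$ is free.
\end{thm}
\begin{proof}
Choose minimal generators $m_1, \dots, m_r$ of $M$, let
\[ N = \Big\{ (a_1, \dots, a_r) \in S^r : \sum_s a_s m_s = 0 \Big\} \]
be their module of relations over $S$, and let $I \subseteq S$ be the ideal
generated by the entries of all relations. Then $f S^r \subseteq N$, and
$I \subseteq \mx$ by minimality. We shall show that $N = f S^r$.

\emph{Dividing by $\dd f$.} Define a $k$-linear map $\delta: M \to K^2$ by
\[ \delta(m) = \sum_{i<j} (\dd z_i \wedge \dd z_j) \otimes \nabla_{D_{ij}}(m). \]
For $i<j<l$, the coefficient of $\dd z_i \wedge \dd z_j \wedge \dd z_l$ in
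$\dd f \wedge \delta(m)$ is
\[ f_i \nabla_{D_{jl}}(m) - f_j \nabla_{D_{il}}(m) + f_l \nabla_{D_{ij}}(m), \]
which is zero by \eqref{e:rel} and the $A$-linearity of $\nabla$. By exactness
at $K^2$, we can write $\delta(m_s) = \dd f \wedge \theta_s$ with
$\theta_s \in K^1$.

Since $\dd f \wedge \dd a = \sum_{i<j} D_{ij}(a) \, \dd z_i \wedge \dd z_j$,
the Leibniz rule gives
$\delta(am) = a\, \delta(m) + (\dd f \wedge \dd a) \otimes m$ for $a \in S$
and $m \in M$. Every relation $(a_1, \dots, a_r) \in N$ therefore satisfies
\[ 0 = \delta \Big( \sum_s a_s m_s \Big)
     = \dd f \wedge \sum_s ( a_s \theta_s + \dd a_s \otimes m_s ). \]
By exactness at $K^1$, there is an $m' \in M$ with
\[ \sum_s ( a_s \theta_s + \dd a_s \otimes m_s ) = \dd f \otimes m'. \]
Taking the coefficient of $\dd z_i$, we find that $\sum_s \partial_i(a_s) m_s$
lies in $IM + f_i M$, so it equals $\sum_s b_s m_s$ for some
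$b_s \in I + (f_i)$. The differences $\partial_i(a_s) - b_s$ are the entries of
a relation, and hence belong to $I$. Thus
\begin{equation} \label{e:key}
\partial_i(a) \in I + (f_i) \quad \text{for all $i$ and every entry $a$ of a
relation.}
\end{equation}

\emph{Comparing orders.} Among the non-zero entries of relations, choose one,
say $a$, of least order $e$. Then $e \ge 1$ and $I \subseteq \mx^e$. As $k$ has
characteristic $0$, some $\partial_i(a)$ has order $e-1$. By \eqref{e:key},
this forces $f_i \notin \mx^e$, and so $f \notin \mx^{e+1}$.

On the other hand, $\mx N \subseteq \mx^{e+1} S^r$. The $r$ relations
$(f,0,\dots,0), \dots, (0,\dots,0,f)$ are therefore linearly independent over
$k$ in $N/\mx N$. This space has dimension at most $r$ by lemma \ref{l:mcm}
(2), so they generate $N$ by Nakayama's lemma. Hence $N = fS^r$ and
$M \cong A^r$.
\end{proof}

The first half of the proof can be read in the following way. By lemma
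\ref{l:mcm} (1), multiplication by $\dd f$ identifies the kernel of
$K^2 \to K^3$ with $\Omega_A \otimes_A M$, where
$\Omega_A = \Omega^1/(f \Omega^1 + S\, \dd f)$ is the module of formal
differentials of $A$. So $\delta$ becomes a connection
$M \to \Omega_A \otimes_A M$ in the classical sense, called an
$\Omega$-connection in \cite{er-gu08}. For general modules over singular
rings, this is a stronger structure than a connection.

We end with a comment on the hypotheses. The proof uses $\nabla$ only on the
submodule of $\der_k(A)$ generated by the trivial derivations. The bound
$d \ge 3$ is needed only for exactness at $K^2$, and the simple surface
singularities show that it is sharp. Nor can the hypersurface condition be
omitted, since the quotient threefold of type $\frac{1}{2}(1,1,1)$ has a
non-free MCM module with a connection. For both examples, see Eriksen,
Gustavsen \cite{er-gu08}, section 5.

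\end{document}
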